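\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainrep}{Theorem \ref{Main}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
\title{Covering an indecomposable ultrafilter\\ above a strongly compact cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Goldberg showed that above a strongly compact cardinal, only measurable cardinals and their countable limits can carry indecomposable ultrafilters. We give a short proof directly from the filter extension property, with no use of ultrapowers or of Silver's factorization theorem.
\end{abstract}

\section{Introduction}
A weakening of a large cardinal property may be strictly weaker in some models of set theory and yet agree with the original property at all cardinals above a strongly compact one. This note concerns one example, obtained by allowing a countable error in the definition of a measurable cardinal.

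\begin{defn}
An ultrafilter \(U\) on an uncountable cardinal \(\kappa\) is \emph{indecomposable} if it is uniform and every family of fewer than \(\kappa\) sets whose union is in \(U\) has a countable subfamily whose union is in \(U\).
\end{defn}

Every supremum of countably many measurable cardinals carries such an ultrafilter. Silver \cite{Silver} asked whether an inaccessible cardinal can carry one without being measurable. Sheard \cite{Sheard} showed that this can consistently happen, and Rinot, You, and Yuan \cite{RYY} showed that the cardinal can even be weakly compact. Goldberg \cite{G1} proved that there are no such examples above a strongly compact cardinal:

\begin{mainrep}[Goldberg]
Let \(\delta\) be strongly compact, and let \(\kappa\geq\delta\) carry an indecomposable ultrafilter. Then either \(\kappa\) is measurable, or \(\kappa\) has cofinality \(\omega\) and is a limit of measurable cardinals.
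\end{mainrep}

The proof in \cite{G1} first applies Silver's factorization theorem, which produces an ultrafilter \(D\) on \(\omega\) and an external ultrafilter over the possibly illfounded ultrapower \(M_D\). It then shows that the external ultrafilter belongs to \(M_D\). This takes a covering lemma for \(M_D\), Kunen's amenability argument, and a version of Kunen's commuting ultrapowers lemma. The last of these is proved in the sequel \cite{G2}, which obtains more general results by the same method.

Our proof needs none of these tools. Given an indecomposable ultrafilter \(U\) on \(\kappa\), we look for an \(\omega\)-sequence of ordinals that meets every set in \(U\). There is no such sequence, but there is one for any fewer than \(\delta\) sets in \(U\). Strong compactness, applied to a filter on \(\kappa^\omega\), therefore gives an \(\omega\)-sequence of \emph{countably complete ultrafilters} that between them contain every set in \(U\). The completenesses of the nonprincipal ones are the required measurable cardinals.

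The idea of generating a \(\delta\)-complete filter from \(U\) and extending it by strong compactness is Goldberg's. Counting the cells of the partition generated by a small family of sets is a familiar device, which also underlies the arguments of Silver and Kunen. The separation of countably many countably complete ultrafilters is folklore. What seems to be new is the choice of the filter on \(\kappa^\omega\), which makes it unnecessary to factor \(U\) first.

The whole proof is in Section 2. Section 3, which is not needed for the main theorem, shows that the same argument also recovers Goldberg's description of the ultrafilter itself.

\section{Countable covers and measurable cardinals}
We start by fixing terminology. Filters are proper, and ultrafilters may be principal. A regular uncountable cardinal \(\delta\) is \emph{strongly compact} if every \(\delta\)-complete filter on any set extends to a \(\delta\)-complete ultrafilter. Such a cardinal is measurable and hence inaccessible \cite[Chapters 10 and 20]{Jech}.

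\begin{defn}
The \emph{completeness} \(\lambda_W\) of a nonprincipal ultrafilter \(W\) on \(\kappa\) is the least cardinal \(\lambda\) such that \(\kappa\) is the union of \(\lambda\) sets that are not in \(W\).
\end{defn}

Thus \(\lambda_W\leq\kappa\) and \(W\) is \(\lambda_W\)-complete. Recall that if \(W\) is countably complete, then \(\lambda_W\) is measurable. Indeed, \(\lambda_W\) is then uncountable, and if \(\langle P_\alpha:\alpha<\lambda_W\rangle\) partitions \(\kappa\) into sets not in \(W\), then \(\{a\subseteq\lambda_W:\bigcup_{\alpha\in a}P_\alpha\in W\}\) is a nonprincipal \(\lambda_W\)-complete ultrafilter on \(\lambda_W\).

Strong compactness enters only through the following theorem.

\begin{thm}\label{Cover}
Let \(\delta\) be strongly compact, and let \(U\) be an indecomposable ultrafilter on \(\kappa\geq\delta\). Then there are countably complete ultrafilters \(\langle W_n:n<\omega\rangle\) on \(\kappa\) such that \(U\subseteq\bigcup_{n<\omega}W_n\).
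\end{thm}

Its local form is a matter of counting:

\begin{lma}\label{Meet}
Let \(U\) be an indecomposable ultrafilter on \(\kappa\). If \(F\subseteq U\) and \(2^{|F|}<\kappa\), then there is a sequence \(x\in\kappa^\omega\) whose range meets every set in \(F\).
\end{lma}
\begin{proof}
Call two points of \(\kappa\) equivalent if they lie in the same members of \(F\). There are at most \(2^{|F|}<\kappa\) equivalence classes, so there are classes \(\langle P_n:n<\omega\rangle\), possibly with repetitions, whose union is in \(U\). Choose \(x(n)\in P_n\). Each \(A\in F\) is in \(U\), so it meets some \(P_n\). Then \(P_n\subseteq A\), and so \(x(n)\in A\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Cover}]
For \(A\in U\), let
\[A^*=\{x\in\kappa^\omega: x(n)\in A\text{ for some }n<\omega\}.\]
Since \(\delta\leq\kappa\) is a strong limit cardinal, Lemma \ref{Meet} shows that any fewer than \(\delta\) of these sets have a common element. Since \(\delta\) is regular, they are contained in a \(\delta\)-complete filter, and hence in a \(\delta\)-complete ultrafilter \(Z\) on \(\kappa^\omega\). The projections
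\[W_n=\bigl\{A\subseteq\kappa:\{x\in\kappa^\omega:x(n)\in A\}\in Z\bigr\}\]
are countably complete ultrafilters on \(\kappa\). If \(A\in U\), then \(A^*=\bigcup_n\{x:x(n)\in A\}\) is in \(Z\). By countable completeness, one of the sets in this union is in \(Z\), which means that \(A\in W_n\) for some \(n\).
\end{proof}

The remaining step uses no large cardinal hypothesis.

\begin{lma}\label{Sup}
Let \(U\) be an indecomposable ultrafilter on \(\kappa\), and suppose \(U\subseteq\bigcup\mathcal W\) for a countable set \(\mathcal W\) of countably complete ultrafilters on \(\kappa\). Then \(\kappa\) is the supremum of countably many measurable cardinals.
\end{lma}
\begin{proof}
Let \(C\) be the countable set of points at which the principal members of \(\mathcal W\) concentrate. If \(A\in U\), then \(A\setminus C\in U\) by uniformity, so \(A\setminus C\), and with it \(A\), lies in a nonprincipal member of \(\mathcal W\). We may therefore assume that all members of \(\mathcal W\) are nonprincipal. Let \(\nu=\sup_{W\in\mathcal W}\lambda_W\leq\kappa\). Each \(\lambda_W\) is measurable, so it suffices to show that \(\nu=\kappa\).

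Call a subset of \(\kappa\) \emph{null} if it lies in no member of \(\mathcal W\). A countable union of null sets is null, and no null set is in \(U\). By indecomposability,
\begin{equation}\label{Small}
\text{no union of fewer than \(\kappa\) null sets is in \(U\).}
\end{equation}

For each \(W\in\mathcal W\), there is a set \(B_W\in W\) that lies in no other member of \(\mathcal W\): choose a set in \(W\setminus W'\) for each \(W'\in\mathcal W\setminus\{W\}\), and intersect these countably many sets. By the definition of \(\lambda_W\), we can write \(B_W\) as a union of \(\lambda_W\) sets not in \(W\). These sets are subsets of \(B_W\), so they are null. The set \(\kappa\setminus\bigcup_{W\in\mathcal W}B_W\) is null as well. Thus \(\kappa\) is a union of at most \(\nu\cdot\aleph_0=\nu\) null sets, and \eqref{Small} gives \(\nu=\kappa\).
\end{proof}

Goldberg's theorem follows at once.

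\begin{thm}[Goldberg]\label{Main}
Let \(\delta\) be strongly compact, and let \(\kappa\geq\delta\) carry an indecomposable ultrafilter. Then either \(\kappa\) is measurable, or \(\kappa\) has cofinality \(\omega\) and is a limit of measurable cardinals.
\end{thm}
\begin{proof}
By Theorem \ref{Cover} and Lemma \ref{Sup}, \(\kappa\) is the supremum of a countable set of measurable cardinals. If the supremum is attained, the first alternative holds. If not, the second does.
\end{proof}

\section{The structure of indecomposable ultrafilters}
Goldberg's argument also shows that \(U\) is an internal two-step iteration; see \cite{G1} and \cite[Section 4.2]{G2}. The combinatorial form of this conclusion can be read off from the sets \(B_W\).

\begin{cor}\label{Limit}
Let \(\delta\) be strongly compact, and let \(U\) be an indecomposable ultrafilter on \(\kappa\geq\delta\). There are an ultrafilter \(D\) on a set \(I\subseteq\omega\) and nonprincipal countably complete ultrafilters \(\langle W_n:n\in I\rangle\) on \(\kappa\), concentrating on pairwise disjoint sets, such that:
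\begin{enumerate}
\item For all \(A\subseteq\kappa\), \(A\in U\) if and only if \(\{n\in I:A\in W_n\}\in D\).
\item For all \(\gamma<\kappa\), \(\{n\in I:\lambda_{W_n}>\gamma\}\in D\).
\end{enumerate}
\end{cor}
\begin{proof}
Continue with the notation of the proof of Lemma \ref{Sup}, and list \(\mathcal W\) without repetitions as \(\langle W_n:n\in I\rangle\). The sets \(B_n=B_{W_n}\setminus\bigcup_{m\in I\cap n}B_{W_m}\) are pairwise disjoint, and \(B_n\in W_n\). For \(a\subseteq I\), write \(B(a)=\bigcup_{n\in a}B_n\), so that \(B(a)\in W_n\) if and only if \(n\in a\). The complement of \(B(I)\) is null, so \(D=\{a\subseteq I:B(a)\in U\}\) is an ultrafilter.

For (1), let \(a=\{n:A\in W_n\}\). The symmetric difference of \(A\) and \(B(a)\) is null and so is not in \(U\). Hence \(A\in U\) if and only if \(B(a)\in U\), that is, if and only if \(a\in D\).

For (2), let \(a=\{n:\lambda_{W_n}\leq\gamma\}\). Then \(B(a)\) is a union of at most \(|\gamma|\cdot\aleph_0<\kappa\) null sets, so \(a\notin D\) by \eqref{Small}.
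\end{proof}

The hypotheses can also be varied, as they are in \cite{G2}, with only small changes to the proof.

\begin{rmk}
Suppose \(\delta\) is only \(\omega_1\)-strongly compact in the sense of Bagaria and Magidor \cite{BM}, meaning that every \(\delta\)-complete filter extends to a countably complete ultrafilter. The conclusions of Theorem \ref{Main} and Corollary \ref{Limit} still hold when \(\kappa>2^\delta\). By Lemma \ref{Meet}, the sets \(A^*\) then generate a \(\delta^+\)-complete filter, and the proof used only the countable completeness of \(Z\).
\end{rmk}

\begin{rmk}
Suppose \(\omega<\theta<\delta\leq\kappa\) are cardinals with \(\delta\) strongly compact, and weaken indecomposability by allowing subfamilies of any size less than \(\theta\). Run the proof of Theorem \ref{Cover} with the set \(\kappa^{<\theta}\) in place of \(\kappa^\omega\). Being \(\delta\)-complete, \(Z\) concentrates on sequences of a single length \(\rho<\theta\), so its projections form a cover of \(U\) by fewer than \(\theta\) many \(\delta\)-complete ultrafilters. The proof of Lemma \ref{Sup} now applies with ``fewer than \(\theta\)'' in place of ``countably many.'' Hence \(\kappa\) is the supremum of fewer than \(\theta\) measurable cardinals, which is the form of the theorem stated in the introduction to \cite{G2}.
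\end{rmk}

\end{document}
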